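\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\title{\textbf{Schreier graphs of prescribed intermediate growth associated with self-similar groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\gr}{\Gamma}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Diam}{\mathop{\rm Diam}\nolimits}
\newcommand{\id}{\mathrm{id}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be an efficiently computable nondecreasing function with $F(2r)\leq 2F(r)$ and $F(r)=O(r^\theta)$ for some $\theta<1$. We construct a finite automaton generating a self-replicating group such that every ball of radius $r$, in every orbital Schreier graph, has $\exp(F(r))$ vertices, up to a polylogarithmic factor in the exponent. We deduce that $\exp(r^{\alpha+o(1)})$, with $\alpha\in[0,1]$, is the growth of all orbital Schreier graphs of some automaton group if and only if $\alpha$ is the limit of a computable sequence of rational numbers. We also determine the possible polynomial degrees of growth of the diameters of the finite Schreier graphs.
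\end{abstract}

\section{Introduction}

A group generated by the states of a finite invertible automaton over an alphabet $X$ acts on the sets $X^n$ and on the space $X^\infty$ of infinite sequences. These actions give finite Schreier graphs $\gr_n$ and orbital Schreier graphs $\gr_\omega$, for $\omega\in X^\infty$. The graphs $\gr_\omega$ have polynomial growth when the group is contracting \cite{BG,Nek}, while exponential growth occurs, for example, for the automaton of the lamplighter group. It is a basic question which kinds of growth occur in between; see the survey \cite{Gri} for the context.

In \cite{BH}, I.~Benjamini and C.~Hoffman found an orbital Schreier graph of intermediate growth. I.~Bondarenko, T.~Ceccherini-Silberstein, A.~Donno and V.~Nekrashevych \cite{BCDN} proved that all orbital graphs of the same group have growth $\exp(\Theta(\log^2 r))$. Higher powers of the logarithm appear for the Hanoi Towers groups, as observed by R.~Grigorchuk and Z.~\v{S}uni\'c \cite{GS}. Bondarenko \cite{Bon} proved the upper bound $\exp(O(\log^{m+1}r))$ for all polynomial automata of degree $m$, and showed that it is attained. In all these examples the growth is \emph{quasi-polynomial}, that is, at most $\exp(\log^{O(1)}r)$. As far as we know, no other kind of intermediate growth has been established for all the orbital graphs of an automaton group.

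In the present paper we show that the growth can be prescribed almost at will. Logarithms are in base $2$, and $B(\omega,r)$ is the ball of radius $r$ centered at $\omega$ in $\gr_\omega$. The function $V(r)=\max_\omega\log|B(\omega,r)|$ always satisfies $V(r)\leq V(2r)\leq 2V(r)$. Hence, for a nontrivial group, it is within a constant factor of a function
\begin{equation}\label{eq_F}
F(r)=2^{f(\lfloor\log r\rfloor)},\qquad\mbox{where } f(0)=0 \mbox{ and } f(m+1)-f(m)\in\{0,1\}.
\end{equation}
We call such an $f$ \emph{admissible} if it is computable in polynomial time, with $m$ written in binary, and $\limsup f(m)/m<1$. A real number is \emph{limit computable} if it is the limit of a computable sequence of rational numbers. We prove the following results:
\begin{itemize}
\item for every admissible $f$ there are a self-replicating automaton group and a constant $C$ such that
\[
\frac{F(r)}{C\log r}\leq \log|B(\omega,r)|\leq C\,F(r)\log^C r
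\]
for \emph{all} $\omega\in X^\infty$ and $r\geq 2$ (Theorem~\ref{thm_main});
\item the numbers $\alpha\in[0,1]$ for which all orbital graphs of some automaton group have growth $\exp(r^{\alpha+o(1)})$ are precisely the limit computable ones (Theorem~\ref{thm_exponents});
\item the numbers $\beta\geq 1$ for which $\Diam(\gr_n)=n^{\beta+o(1)}$ for some level-transitive automaton group are precisely the limit computable ones (Corollary~\ref{cor_diam});
\item no algorithm decides whether the orbital graphs of a given automaton group have quasi-polynomial growth (Corollary~\ref{cor_undecidable}).
\end{itemize}
For example, $F$ can be comparable to $r^\alpha$ or to $2^{(\log r)^\alpha}$ for any rational $\alpha\in(0,1)$, and it can oscillate between two such functions.

For Cayley graphs, L.~Bartholdi and A.~Erschler \cite{BE} realized all sufficiently regular growth functions above $\exp(r^{0.7675})$, and Grigorchuk's Gap Conjecture \cite{Gri} forbids intermediate growth below $\exp(\sqrt r)$. Our characterizations are analogous to those of entropies and entropy dimensions of multidimensional shifts of finite type, due to M.~Hochman and T.~Meyerovitch \cite{HM,Mey}. Polynomial upper bounds on $\Diam(\gr_n)$ for some particular automata were obtained by A.~Malyshev and I.~Pak \cite{MP}.

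Computations have been simulated in automaton groups before, notably in \cite{Gil,BM}, where one follows specially chosen elements. To bound the growth we have to control all products of states on all sequences, including those which encode nothing. We therefore first build an automaton, called a clock, whose orbits have polynomial growth, but which needs a prescribed time $c(n)$ to turn any word of length $n$ from ``low'' to ``high''. We then add states which rewrite letters, in such a way that a letter can be rewritten only if the word before it alternates between low and high. All words of length $n$ can then be reached in time about $nc(n)$, and the clock prevents any substantially faster growth.

Sections~\ref{sec_def}--\ref{sec_growth} treat the group associated with an arbitrary clock. The clocks are constructed in Section~\ref{sec_clocks}, and the results above are deduced in Section~\ref{sec_main}.

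\section{Clocks and the definition of the groups $G(\cC)$}\label{sec_def}

All automata are finite and invertible. We identify an automaton over $X$ with its set of states $S$. Every $s\in S$ permutes $X$ and acts on finite and infinite words by the rule $s(xv)=s(x)s|_x(v)$, where $s|_x\in S$ is the \emph{restriction} of $s$ at $x$. The \emph{automaton group} $G$ is generated by all the states. The formulae $(gh)|_u=g|_{h(u)}h|_u$ and $s^{-1}|_u=(s|_{s^{-1}(u)})^{-1}$ define the restriction $w|_u$ of a word $w$ in $S^{\pm1}$ at $u\in X^*$. It is a word in $S^{\pm1}$ of the same length as $w$.

The graphs $\gr_n$ and $\gr_\omega$ have the vertex sets $X^n$ and $G(\omega)$, and the edges $\{v,s(v)\}$ for $s\in S$. Passing along such an edge, in either direction, is a \emph{move} by $s$. For $S'\subset S$, we denote by $B_{S'}(v,r)$ the set of words reached from $v$ in at most $r$ moves by states of $S'$. The group is \emph{level-transitive} if all graphs $\gr_n$ are connected. It is \emph{self-replicating} if it is transitive on $X$ and the map $g\mapsto g|_x$ sends the stabilizer of a letter $x$ onto $G$.

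Numbers stored in words are written with the least significant digit first. Addition to a number with $\ell$ digits in base $q$ is performed modulo $q^\ell$.

Let $\Sigma$ and $D$ be finite sets, let $0\in D$, and let a \emph{target} $\sigma^*\in D\setminus\{0\}$ be given for every $\sigma\in\Sigma$. For a finite or infinite word $y=\sigma_1\sigma_2\ldots$ over $\Sigma$, put
\[
y^0=(\sigma_1,0)(\sigma_2,0)\ldots,\qquad\qquad y^*=(\sigma_1,\sigma_1^*)(\sigma_2,\sigma_2^*)\ldots.
\]
An automaton $\cC$ over $\Sigma\times D$ is a \emph{clock} if it has the following properties:
\begin{enumerate}
\item[(C1)] no state changes the $\Sigma$-component of a letter;
\item[(C2)] there exists $d$ such that $|B_\cC(z,r)|\leq (r+1)^d$ for every $r$ and every finite or infinite word $z$ over $\Sigma\times D$;
\item[(C3)] every state is the restriction of some state at some letter;
\item[(C4)] for every $n\geq 1$ there exist $y\in\Sigma^n$ and a word in $\cC^{\pm1}$ which maps $y^0$ to $y^*$.
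\end{enumerate}
The \emph{delay} $c(n)$ of the clock is the least length of a word as in (C4), over all $y\in\Sigma^n$. Note that $c(n)\geq1$.

With a clock $\cC$ we associate an automaton over the alphabet
\[
X=\{0,1,2\}\times(\Sigma\times D)\times\{0,1\}^5.
\]
We write a letter as $(t,z,p)$, where $p=(e_1,v_1,e_2,v_2,\varphi)$. The component $t$ works as a lock, and $p$ is used to address positions; the bit $\varphi$ is called the \emph{flag}. A letter is \emph{low} if $t=0$ and $z$ is of the form $(\sigma,0)$. It is \emph{high} if $t=0$ and $z$ is of the form $(\sigma,\sigma^*)$. A word is low (resp.\ high) if all its letters are. For $i=1,2$, we cut a word into \emph{$i$-segments} after every letter with $e_i=1$. The bits $v_i$ of an $i$-segment form a binary number, its \emph{value}.

Besides the identity state $\id$, the automaton has three families of states.

\medskip
\emph{Clock states.} These are the states of $\cC$. They act on the components $z$, and neither read nor change the other components.

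\medskip
\emph{High states.} The state $b$ fixes every high letter and has restriction $b$ there. At any other letter it applies the transposition $(1\,2)$ to $t$ and has restriction $\id$.

For $i=1,2$, the state $\rho_i$ adds $1$ to the value of every $i$-segment of the longest high prefix, and changes nothing else. Formally, $\rho_i=\rho_{i,1}$, where the states $\rho_{i,\varepsilon}$ with $\varepsilon\in\{0,1\}$ are defined as follows. At a high letter, $\rho_{i,\varepsilon}$ replaces $v_i$ by $v_i+\varepsilon \bmod 2$, and its restriction is $\rho_{i,1}$ if $e_i=1$ and $\rho_{i,\varepsilon v_i}$ otherwise. Any other letter is fixed, with restriction $\id$. We denote by $\cH$ the set formed by $b$ and the four states $\rho_{i,\varepsilon}$.

\medskip
\emph{Low states.} Let $a$ be the permutation of $X$ which applies $(0\,1)$ to $t$. Let $\Pi$ consist of $a$ and of all transpositions of two letters that both have $t=2$. For $I\subset\{1,2,3\}$ and $\pi\in\Pi$, the state $[I,\pi]$ performs the searches with numbers in $I$, in increasing order, each on the part of the word left unread by the previous ones:
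\begin{itemize}
\item for $i=1,2$, search $i$ reads up to the end of the first $i$-segment of value $0$;
\item search $3$ reads up to and including the first letter with $\varphi=1$.
\end{itemize}
After that, the state applies $\pi$ to the next letter, whatever this letter is, and becomes $\id$. The searches do not change letters, and if a search meets a letter which is not low, the state becomes $\id$ at once. A search needs at most one bit of memory, so the restrictions of the states $[I,\pi]$, other than $\id$, form a finite set $\cL$.

\medskip
We denote by $G(\cC)$ the group generated by the automaton $\cC\cup\cH\cup\cL\cup\{\id\}$. The following property is immediate from the definitions:
\begin{equation}\label{eq_gate}
\mbox{if $s$ is low (resp.\ high) and $s|_u\neq\id$, then $u$ and $s(u)$ are low (resp.\ high).}
\end{equation}
In particular, a low (resp.\ high) state can change a letter only when the whole word before this letter is low (resp.\ high).

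\section{Diameters of the graphs $\gr_n$}\label{sec_diam}

In this section and in the next one, the Schreier graphs are those of $G(\cC)$. Fix $n\geq1$, a word $y\in\Sigma^n$, and a word $g$ in $\cC^{\pm1}$ of length $c=c(n)$ with $g(y^0)=y^*$. We say that a word over $X$ is \emph{ready} if it is low and its $z$-component is a prefix of $y^0$. Then $g$ maps ready words to high words.

For $s\in\cH$ put $\widetilde s=g^{-1}sg$, a word of length at most $3c$. Since $s$ does not change the components $z$, while $g$ reads and changes only them, $\widetilde s$ does not change the components $z$ either. Suppose that a word begins with a ready word $u$. If the letter after $u$ has $t\neq0$, then $\widetilde b$ applies $(1\,2)$ to this $t$ and changes nothing else. The element $\widetilde\rho_i$ changes only bits $v_i$, and it adds $1$ to the value of every $i$-segment of $u$.

We say that $I\subset\{1,2,3\}$ \emph{points to} a low word $u$ if the searches of $I$ terminate after reading exactly $u$. Thus the empty set points to the empty word. The induction in the next lemma is the compute--uncompute recursion of reversible computation \cite{Ben}.

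\begin{lemma}\label{lemma_edit}
Suppose that a word in $X^n$ begins with a ready word $uw$, where $|uw|<n$. Assume that some $I\subset\{1,2\}$ points to $u$, and that all flags of $w$ are $0$. Then the letter after $uw$ can be replaced by any letter with $t=0$ in at most $9(2^{|w|+1}-1)c$ moves, leaving the other letters as they were.
\end{lemma}
\begin{proof}
First suppose that some $J\subset\{1,2,3\}$ points to a ready prefix. Using at most the two elements $[J,a]$ and $\widetilde b$, we bring the next letter to $t=2$. A suitable state $[J,\pi]$ gives it the desired components $z$ and $p$. Then $\widetilde b$ and $[J,a]$ bring it to $t=0$. This takes at most $3+6c\leq 9c$ moves and affects no other letter.

If $w$ is empty, we take $J=I$. Otherwise, we set the flag of the last letter of $w$ to $1$, using the induction hypothesis. Now $J=I\cup\{3\}$ points to the modified prefix. We replace the next letter, and use the induction hypothesis again to reset the flag. The number of moves is at most $2\cdot 9(2^{|w|}-1)c+9c=9(2^{|w|+1}-1)c$.
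\end{proof}

\begin{thm}\label{thm_diam}
For every clock $\cC$, the group $G(\cC)$ is level-transitive and self-replicating, and
\[
\Diam(\gr_n)\leq 36\,n\log(n+1)\,c(n)
\]
for all $n\geq1$.
\end{thm}
\begin{proof}
Let $\mu\geq 1$ be the least integer such that $M=\mu2^\mu\geq\log n$. Then $2^\mu\leq 2\log(n+1)$. Starting from an arbitrary word in $X^n$, we overwrite its letters from left to right. At position $j$ we write the low letter whose $z$-component is the $j$-th letter of $y^0$ and in which
\[
v_1=v_2=1,\qquad \varphi=0,\qquad e_1=1\iff M\mid j,\qquad e_2=1\iff \mu\mid j.
\]
After that, we apply $\widetilde\rho_2$ if $\mu\mid j$, and $\widetilde\rho_1$ if $M\mid j$. These elements may change letters that have not yet been overwritten, which does not matter.

A newly completed $i$-segment has value $-1$, so $\widetilde\rho_i$ makes its value $0$. Hence, before each new letter is written, the complete $1$-segments of the written prefix have the values $h-1,\ldots,1,0$, where $h<n\leq 2^M$ is their number. The complete $2$-segments which follow them have the values $h'-1,\ldots,1,0$, where $h'<2^\mu$. In both lists only the last value is zero. Let $I\subset\{1,2\}$ contain $1$ exactly when $h>0$, and $2$ exactly when $h'>0$. Then $I$ points to the prefix formed by all the complete $2$-segments written so far. So Lemma~\ref{lemma_edit} applies with $|w|<\mu$.

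Each position costs at most $9(2^\mu-1)c+6c\leq 9\cdot2^\mu c$ moves, and the final word does not depend on the initial one. This proves level-transitivity and the bound on the diameter.

The graph $\gr_1$ is connected by edges with trivial restrictions, namely those given by the states $[\emptyset,\pi]$, and by $b$ at the letters with $t\neq0$. Moreover, every state $s$ is of the form $s'|_x$ for a state $s'$ and a letter $x$. This is (C3) for the clock states, and it is clear from the definitions for the others. Fix $x_0\in X$, and let $h_1,h_2$ be the elements given by paths with trivial restrictions from $x_0$ to $x$ and from $s'(x)$ to $x_0$. Then $h_2s'h_1$ fixes $x_0$ and has restriction $s$ there. Hence the group is self-replicating.
\end{proof}

Taking prefixes maps $\gr_\omega$ onto $\gr_n$, and paths in $\gr_n$ lift. Therefore, for every $\omega\in X^\infty$,
\begin{equation}\label{eq_cover}
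|B(\omega,r)|\geq |X|^n\qquad\mbox{whenever } r\geq\Diam(\gr_n).
\end{equation}

\section{Growth of the graphs $\gr_\omega$}\label{sec_growth}

We call a path in an orbital graph an \emph{$n$-crossing} if the prefix of length $n$ is low at one of its ends and high at the other. Let $T(n)$ be the least length of an $n$-crossing. No letter is both low and high, so $T(1)\geq1$. The first lemma says that rewriting letters cannot be used to get around the clock. It is in the spirit of the doubling recursions for the Tower of Hanoi \cite{Sze}.

\begin{lemma}\label{lemma_crossing}
For all $n\geq1$ and $j\geq0$, one has $T(1+jn)\geq\min\{c(n),2^j\}$.
\end{lemma}
\begin{proof}
By induction on $j$, it suffices to prove that $T(m+n)\geq\min\{c(n),2T(m)\}$ for all $m\geq1$. Consider an $(m+n)$-crossing and the positions $m+1,\ldots,m+n$.

Suppose that only clock states change the components $z$ at these positions. Then these components form the words $y^0$ and $y^*$ at the two ends of the crossing, with the same $y\in\Sigma^n$. One is transformed into the other by the restrictions of the clock moves. So the crossing has length at least $c(n)$.

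Otherwise, a low state applies a transposition to the letter at some position $i$ with $m<i\leq m+n$, at a moment when this letter has $t=2$. Initially it has $t=0$. So, earlier in the path, a low state changes its $t$ from $0$ to $1$, and after that a high state changes it from $1$ to $2$. By \eqref{eq_gate}, the prefix of length $m$ is low, high and low during these three moves, in this order. Hence the path contains two $m$-crossings without common moves.
\end{proof}

We now show that few words can be reached without alternating between low and high states. In the rest of this section $r\geq2$, and the implied constants depend only on the clock.

\begin{lemma}\label{lemma_low}
For every $\eta\in X^\infty$, one has $\log|B_{\cC\cup\cL}(\eta,r)|=O(\log r)$.
\end{lemma}
\begin{proof}
For $s\in\cL$, run the searches of $s$ on $\eta$ without testing whether the letters are low. If they terminate, record the position at which $s$ would apply its permutation. This gives a set $E$ of at most $|\cL|$ positions, which depends only on the components $p$ of $\eta$.

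Consider a path from $\eta$ which uses only clock states and low states. Along this path the set of positions with $t=2$ is constant, and the components $p$ change only at these positions. When a low state changes a letter, all letters read by its searches have $t=0$, so they still have their initial components $p$. Therefore low states change letters only at the positions in $E$.

The complement of $E$ consists of at most $|\cL|+1$ intervals, and on each of them the word is changed only by restrictions of the clock moves. By (C2), the ball has at most $|X|^{|\cL|}(r+1)^{d(|\cL|+1)}$ elements.
\end{proof}

\begin{lemma}\label{lemma_high}
For every $\eta\in X^\infty$, one has $\log|B_{\cC\cup\cH}(\eta,r)|=O(\log^2 r)$.
\end{lemma}
\begin{proof}
Let $z$ be the $z$-component of $\eta$, and let $y$ be its $\Sigma$-component. For $z'\in B_\cC(z,r)$, let $h(z')\leq\infty$ be the length of the longest common prefix of $z'$ and $y^*$. Let $h_1<\dots<h_N$ be the values of $h$, attained at $z_1,\ldots,z_N$.

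We claim that $N=O(\log r)$; the argument goes back to J.~Milnor \cite{Mil}. For $i<N$, choose a word $g_i$ in $\cC^{\pm1}$ of length at most $2r$ with $g_i(z_N)=z_i$. Then $g_i$ fixes the prefix of $y^*$ of length $h_i$, and does not fix the prefix of length $h_i+1$. It follows that the sequences
\[
g_1^{\varepsilon_1}g_2^{\varepsilon_2}\cdots g_{N-1}^{\varepsilon_{N-1}}(z_N),\qquad \varepsilon_i\in\{0,1\},
\]
are pairwise distinct. Indeed, if two tuples first differ at the index $i$, we cancel the common factors on the left. Exactly one of the two remaining sequences agrees with $y^*$ in the first $h_i+1$ letters. Now (C2) gives $2^{N-1}\leq(2rN+1)^d$, and also $N\leq(r+1)^d$. The claim follows.

Consider a path from $\eta$ of length at most $r$ which uses only clock states and high states. The bits $e_1,e_2,\varphi$ are constant along it, and the $z$-component stays in $B_\cC(z,r)$. The first position $j\leq\infty$ with $t\neq0$ is constant, and $t$ can change only at this position. So there are at most $2(r+1)^d$ possibilities for the final components other than $v_1,v_2$.

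At every vertex of the path, the length of the longest high prefix is one of $h_1,\ldots,h_N,j-1$. Cutting at these lengths divides the positions into at most $N+2$ intervals, which do not depend on the path. Take one interval, and cut the word on it into $i$-segments. A move by $\rho_{i,\varepsilon}$ either leaves this word unchanged, or adds $0$ or $\pm1$ to the value of the first segment and the same number $\pm1$ to the values of all the other segments. So the final bits $v_i$ on the interval are determined by two integers in $[-r,r]$. Altogether, the ball has at most $2(r+1)^d(2r+1)^{4(N+2)}$ elements.
\end{proof}

\begin{thm}\label{thm_upper}
For every clock $\cC$ there exists a constant $C$ such that
\[
\log|B(\omega,r)|\leq C\left(n\log r+\Bigl(1+\frac{r}{c(n)}\Bigr)\log^2r\right)
\]
for all $\omega\in X^\infty$, $r\geq2$ and $n\geq1$.
\end{thm}
\begin{proof}
Put $N=1+n\lceil\log r\rceil$, so that $T(N)\geq\min\{c(n),r\}$ by Lemma~\ref{lemma_crossing}. As in \cite{BCDN}, we write $\omega=u\eta$ with $|u|=N$, and count prefixes and tails separately. A word $w$ of length at most $r$ in the states and their inverses maps $\omega$ to $w(u)\,w|_u(\eta)$. There are at most $|X|^N$ possibilities for $w(u)$.

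List the low and high letters of the word $w|_u$ in order, and let $h$ be the number of changes from low to high or from high to low in this list. By \eqref{eq_gate}, each change corresponds to an $N$-crossing in the path from $\omega$ defined by $w$, and these crossings have no common moves. Hence
\[
h\leq \frac r{T(N)}\leq 1+\frac r{c(n)}.
\]
After deleting the identity states, $w|_u$ is a product of $h+1$ words of length at most $r$, each of which is a word in $(\cC\cup\cL)^{\pm1}$ or in $(\cC\cup\cH)^{\pm1}$. Lemmas~\ref{lemma_low} and~\ref{lemma_high} are uniform in the starting point. Applying them to the factors in turn, we find at most $\exp(O((1+r/c(n))\log^2r))$ possibilities for $w|_u(\eta)$.
\end{proof}

\section{Clocks with prescribed delay}\label{sec_clocks}

Fix an unbounded admissible function $f$, and put $u(m)=m-f(m)$. The function $u$ is nondecreasing, and $\liminf u(m)/m>0$. We will construct a clock for which $c(2^{f(m)})$ is roughly $2^{u(m)}$.

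A \emph{queue machine} consists of a finite directed graph of transitions, with an initial and a final vertex, and of a queue over the alphabet $\{1,\ldots,q-2\}$, which is initially empty. A transition may remove a specified symbol from the front of the queue, and it then appends exactly one specified symbol to the back. Transitions leaving the initial vertex remove nothing. Some transitions have color $1$, and some others have color $2$. A \emph{computation} is a path from the initial to the final vertex along which all removals can be carried out. The $j$-th removal comes after the $j$-th symbol has been appended. Hence a path from the initial to the final vertex is a computation if and only if the word of removed symbols is a prefix of the word of appended symbols.

\begin{lemma}\label{lemma_queue}
There are absolute constants $q$ and $C_0$ such that, for any functions $P_1,P_2$ on the nonnegative integers, computable in polynomial time, some queue machine has the following properties:
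\begin{enumerate}
\item every computation has, for some $m$, exactly $P_i(m)$ transitions of color $i$, for $i=1,2$;
\item for every $m$ there is such a computation of length at most $C_0(P_1(m)+P_2(m))+o(m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The machine writes an arbitrary $m$ in binary. It then simulates a one-tape Turing machine, over a fixed tape alphabet, which computes $P_1(m)$ and $P_2(m)$. This is the standard simulation, with one rotation of the queue for each step. Whenever there is nothing to append, the machine appends a filler symbol, which is afterwards carried around and ignored. The slowdown is polynomial. So after $\ell$ transitions, where $\ell$ is polynomial in $\log(m+2)$, the queue contains the binary expansions of $P_1(m)$ and $P_2(m)$, padded to the same length.

Next the machine converts both numbers to unary at the same time, using two symbols $\bullet_1,\bullet_2$. In each rotation it crosses out the most significant remaining digit of each $P_i(m)$, doubles every symbol $\bullet_i$, and appends one more $\bullet_i$ if the digit was $1$. When the digits are exhausted, there are exactly $P_i(m)$ symbols $\bullet_i$. In one last rotation the machine removes every $\bullet_i$ by a transition of color $i$. No other transitions are colored.

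The number of the symbols $\bullet_i$ at least doubles in each rotation of the conversion. So the total length is at most $O(\ell^2)+C_0(P_1(m)+P_2(m))$, with an absolute constant $C_0$. The queue alphabet does not depend on $P_1,P_2$.
\end{proof}

Choose an integer $k\geq2$, put $Q=2^k$, and apply the lemma to
\[
P_1(m)=\lfloor u(m)/k\rfloor+1,\qquad\qquad P_2(m)=\lfloor f(m)/k\rfloor.
\]
The computation in its second statement has length $\ell(m)\leq C_0m/k+o(m)$. We take $k$ large enough, in terms of $\liminf u(m)/m$ only, to ensure that
\begin{equation}\label{eq_k}
q^{\ell(m)}+Q^{P_1(m)}+2^{P_2(m)}=O(2^{u(m)}).
\end{equation}

\emph{The alphabet.} A symbol of $\Sigma$ consists of three entries: a transition of the machine or the sign $\sharp$, a \emph{level} $\lambda\in\{1,\ldots,k\}$, and a \emph{free bit}. An ordered pair of symbols is \emph{allowed} in the following cases:
\begin{itemize}
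\item $\sharp$ is followed by a transition leaving the initial vertex;
\item a transition is followed by a consecutive transition, with the same level;
\item a transition entering the final vertex is followed by $\sharp$, with the same level.
\end{itemize}
We cut words into \emph{blocks} after every $\sharp$. A block is \emph{complete} if it is preceded by $\sharp$ and ends with $\sharp$.

Put $D=(\mathbb{Z}/q)^2\times\mathbb{Z}/Q\times(\mathbb{Z}/2)^2$. In each block, the first four coordinates store four counters $A,R,W,Z$, whose digits and targets are given by the table below. A coordinate which is not used as a digit is never changed and has target $0$. The fifth coordinate is a \emph{check bit}, with target $1$ at every symbol.
\begin{center}
\begin{tabular}{c|c|l|l}
counter & base & symbols carrying a digit & target digit\\ \hline
$A$ & $q$ & all transitions & the appended symbol\\
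$R$ & $q$ & transitions which remove a symbol & the removed symbol\\
$W$ & $Q$ & transitions of color $1$ & $1$\\
$Z$ & $2$ & transitions of color $2$, and $\sharp$ & the free bit, but $1$ at $\sharp$
\end{tabular}
\end{center}

\emph{The states.} The state $\tau$ adds $1$ to both $A$ and $R$ in every block. The state $\chi$ adds $1$ to $W$ in every block. For $\sigma\in\Sigma$, the state $\nu_\sigma$, on reading a letter with the symbol $\sigma'$, flips its check bit if $(\sigma,\sigma')$ is allowed, and in any case becomes $\nu_{\sigma'}$.

Finally, there are states $\kappa_0,\ldots,\kappa_k$. Consider a block whose first symbol has level $\lambda$. If $s\geq\lambda$, then $\kappa_s$ fixes the block and has restriction $\kappa_s$ after it. If $s<\lambda$, then $\kappa_s$ adds $1$ to $Z$. In this case its restriction after the block is $\kappa_0$ if the digit of $Z$ at $\sharp$ is unchanged, and is $\kappa_{\lambda'}$ otherwise, where $\lambda'$ is the level of this $\sharp$. Informally, a carry which reaches the end of a block puts the state to sleep until a block of higher level is met.

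These transformations only need to remember carries and an index. So all their restrictions form a finite automaton, which we denote by $\cC_f$.

\begin{lemma}\label{lemma_poly}
The automaton $\cC_f$ satisfies {\rm (C1)}, {\rm (C2)} and {\rm (C3)}.
\end{lemma}
\begin{proof}
Property (C1) is clear. Each of $\tau,\chi,\nu_\sigma,\kappa_s$ is a restriction of one of these states at a nonempty word, which gives (C3).

Let $w$ be a word of length at most $r$ in $\cC_f^{\pm1}$, acting on a fixed word $z$. Every state adds $0$ or $1$ to each counter of the first block. So the resulting counters of this block are determined by four integers in $[-r,r]$. The resulting check bits are determined by the first of them and by the parity of the number of letters $\nu_\sigma^{\pm1}$ in $w$.

At the beginning of any later block, the restriction of $w$ is a word in $\tau,\chi,\nu_\sigma,\kappa_s$ and their inverses. Let $J_i$ be the sum of the exponents of $\kappa_0,\ldots,\kappa_{i-1}$ in it. The counters $A,R,W$ receive the exponent sums of $\tau,\tau,\chi$, and $Z$ receives $J_\lambda$. Suppose that the block ends with $\sharp$, and that the $p$ digits of $Z$ before $\sharp$ initially form the number $j$. The digit at $\sharp$ changes exactly when the running total passes between $2^pi-1$ and $2^pi$, for some integer $i$. So the letters which change it have the exponent sum
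\begin{equation}\label{eq_delta}
\delta=\left\lfloor (j+J_\lambda)/2^p\right\rfloor.
\end{equation}
They turn into $\kappa_{\lambda'}^{\pm1}$, and the other letters $\kappa_s^{\pm1}$ with $s<\lambda$ turn into $\kappa_0^{\pm1}$.

Thus the exponent sums at the beginning of a block determine both the new counters of this block and the exponent sums at the beginning of the next one. It follows that $w(z)$ is determined by a bounded number of integers in $[-r,r]$, which proves (C2).
\end{proof}

We record a special case. For a complete block of constant level $\lambda$ whose counters are initially zero, \eqref{eq_delta} gives $\delta=\lfloor J_\lambda/2^p\rfloor$. The final digit of $Z$ at $\sharp$ is $\delta\bmod 2$, and the sums $J_i'$ after the block are
\begin{equation}\label{eq_update}
J_i'=J_\lambda-\delta\quad\mbox{for } 1\leq i\leq\lambda,\qquad\qquad J_i'=J_i\quad\mbox{for } \lambda<i\leq k.
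\end{equation}

\begin{prop}\label{prop_clock}
The automaton $\cC_f$ is a clock, and there exists a constant $K$ such that, for every $m$,
\begin{enumerate}
\item[{\rm (a)}] $c(n)\leq K2^{u(m)}$ whenever $1\leq n\leq 2^{f(m)}/K$;
\item[{\rm (b)}] $c(n)\geq 2^{u(m)}/K$ whenever $n\geq K(m+1)^{k+1}2^{f(m)}$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $f$ is unbounded, (a) implies (C4). So it remains to prove (a) and (b). Put $P=P_2(m)$.

\medskip
{\it Proof of {\rm (a)}.} We take $K\geq(4k)^k$. If $2^P<k$, then $2^{f(m)}<K$ and there is nothing to prove. Otherwise put $N=\lfloor2^P/k\rfloor\geq 2^P/(2k)$. Define sequences of levels by
\[
\Lambda_0=\emptyset,\qquad\qquad \Lambda_\lambda=(\lambda\,\Lambda_{\lambda-1})^N.
\]
The sequence $\Lambda_k$ has at least $N^k\geq 2^{f(m)}/(4k)^k$ terms. For each term we write one block of that level, which spells a fixed computation of length $\ell(m)$ from Lemma~\ref{lemma_queue}, followed by $\sharp$. This defines a word $y$, except for its free bits.

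Put $J=2^{P+1}-1$ and apply $\kappa_0^J$ to $y^0$. As long as the relevant sum $J_\lambda$ lies in $[2^P,2^{P+1})$, we have $\delta=1$. If a copy of $\Lambda_\lambda$ is entered with $J_1=\dots=J_\lambda=H$, then by \eqref{eq_update} its $j$-th copy of $\Lambda_{\lambda-1}$ is entered with $J_1=\dots=J_\lambda=H-j$. Hence the sum received by any block is between $J-kN+1\geq2^P$ and $J$. So $\delta=1$ in every block, and the digit of $Z$ at every $\sharp$ reaches its target. We choose the free bits equal to the remaining digits of $Z$ obtained in this way.

Let $J_A<q^{\ell(m)}$ and $J_W<Q^{P_1(m)}$ be the target values of $A$ and $W$, which are the same in all blocks. The removed word is a prefix of the appended word, so $\tau^{J_A}$ also brings $R$ to its target. If $\sigma$ is any symbol containing $\sharp$, then $\nu_\sigma$ flips all the check bits. Hence $\nu_\sigma\tau^{J_A}\chi^{J_W}\kappa_0^J$ maps $y^0$ to $y^*$, and the same holds for all prefixes of $y$. By \eqref{eq_k}, this word has length $O(2^{u(m)})$.

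\medskip
{\it Proof of {\rm (b)}.} Suppose that a word of length $L\leq 2^{u(m)}/Q$ maps $y^0$ to $y^*$, where $y\in\Sigma^n$. We have to bound $n$. Note that $L\leq2^m$. All check bits are flipped, so all pairs of consecutive symbols of $y$ are allowed.

We use the following observation. If a number has $\ell\geq1$ digits in base $B$, all in $\{1,\ldots,B-2\}$, then every integer congruent to it modulo $B^\ell$ has absolute value at least $B^{\ell-1}$. The total added to any counter has absolute value at most $L$. So the observation, applied to $A$, shows that every block of $y$, complete or not, has length at most $m+2$.

A complete block has constant level and spells a path from the initial to the final vertex. Its counters $A$ and $R$ start from zero and receive the same integer. So the removed word is a prefix of the appended word, and the path is a computation. It has $P_i(m')$ transitions of color $i$, for some $m'$. The observation, applied to $W$, gives
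\[
2^{u(m')}<Q^{P_1(m')}\leq QL\leq 2^{u(m)}.
\]
Hence $m'<m$, and the block has $p=P_2(m')\leq P$ transitions of color $2$.

Let $\lambda$ be the level of this block. The digit of $Z$ at $\sharp$ has target $1$, so $\delta=\lfloor J_\lambda/2^p\rfloor\neq0$. Therefore $J_\lambda\neq0$, the numbers $\delta$ and $J_\lambda$ have the same sign, and $2^{-p-1}|J_\lambda|\leq|\delta|\leq|J_\lambda|$. By \eqref{eq_update},
\[
|J_\lambda'|\leq(1-2^{-P-1})|J_\lambda|.
\]
Blocks of smaller level do not change $J_\lambda$, and always $|J_\lambda|\leq L\leq 2^m$. Consequently, a run of consecutive complete blocks of levels at most $\lambda$ contains at most $M=1+2^{P+1}m$ blocks of level $\lambda$. By induction on $\lambda$, such a run has at most $(M+1)^\lambda-1$ blocks. Only the first and the last block of $y$ can be incomplete, and so
\[
n\leq\bigl((M+1)^k+1\bigr)(m+2)=O\bigl((m+1)^{k+1}2^{f(m)}\bigr).
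\]
This proves (b) for every sufficiently large $K\geq Q$.
\end{proof}

\section{Prescribed growth and the growth exponents}\label{sec_main}

\begin{thm}\label{thm_main}
Let $f$ be admissible, and define $F$ by \eqref{eq_F}. Then there exist a finite automaton generating a level-transitive self-replicating group, and a constant $C$, such that
\[
\frac{F(r)}{C\log r}\leq \log|B(\omega,r)|\leq C\,F(r)\log^C r
\]
for all $\omega\in X^\infty$ and $r\geq2$. Moreover, $\Diam(\gr_n)\leq r$ whenever $n\leq F(r)/(C\log r)$.
\end{thm}
\begin{proof}
The function $\max\{f(m),\lfloor\log(m+1)\rfloor\}$ is admissible, and passing to it multiplies $F(r)$ by a factor between $1$ and $1+\log r$. So we may assume that $f$ is unbounded. We take the group $G(\cC_f)$, which is level-transitive and self-replicating by Theorem~\ref{thm_diam}. Put $m=\lfloor\log r\rfloor\geq1$, so that $F(r)2^{u(m)}=2^m\in(r/2,r]$.

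Suppose that $1\leq n\leq F(r)/(72Km)$. Then $\log(n+1)\leq 2m$, and Theorem~\ref{thm_diam} together with Proposition~\ref{prop_clock}(a) gives
\[
\Diam(\gr_n)\leq 72\,Knm\,2^{u(m)}\leq r.
\]
This is the last statement of the theorem. The lower bound follows from \eqref{eq_cover} and from the trivial estimate $\log|B(\omega,r)|\geq1$.

For the upper bound, take $n=\lceil K(m+1)^{k+1}F(r)\rceil$. By Proposition~\ref{prop_clock}(b), we have $r/c(n)\leq 2KF(r)$. Then Theorem~\ref{thm_upper} gives $\log|B(\omega,r)|=O(F(r)\log^{k+2}r)$, uniformly in $\omega$.
\end{proof}

Because of the logarithmic factors, the theorem does not distinguish between different quasi-polynomial rates. It also does not cover functions such as $F(r)=r/2^{\sqrt{\log r}}$. At the level of exponents, however, the answer is complete. We say that an infinite graph $\gr_\omega$ has \emph{growth exponent} $\alpha$ if
\[
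\lim_{r\to\infty}\frac{\log\log|B(\omega,r)|}{\log r}=\alpha.
\]

\begin{thm}\label{thm_exponents}
For $\alpha\in[0,1]$, the following conditions are equivalent:
\begin{enumerate}
\item $\alpha$ is limit computable;
\item there is a level-transitive self-replicating automaton group all of whose orbital graphs have growth exponent $\alpha$;
\item there are an automaton group and an eventually periodic sequence $\omega$ such that $\gr_\omega$ has growth exponent $\alpha$.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose that $\alpha<1$ is limit computable, and fix a rational $\theta\in(\alpha,1)$. Run for $j$ steps a program which lists rational numbers converging to $\alpha$. Let $\alpha_j$ be the point of $[0,\theta]$ closest to the last number listed, with $\alpha_j=0$ if there is none. Then $\alpha_j\to\alpha$, and $\alpha_j$ is computable in time polynomial in $j$. Define
\begin{equation}\label{eq_f}
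f(0)=f(1)=0,\qquad\qquad f(2^j+i)=f(2^j)+\lfloor\alpha_ji\rfloor\quad\mbox{for } j\geq0,\ 1\leq i\leq2^j.
\end{equation}
This function is admissible and $f(m)/m\to\alpha$, so Theorem~\ref{thm_main} provides a group as in the second condition.

For $\alpha=1$, take the clock with $|\Sigma|=1$, $D=\{0,1\}$, and a single state which flips all the bits. Its delay is $c(n)=1$. Theorem~\ref{thm_diam} gives $\Diam(\gr_n)\leq 36n\log(n+1)$, and by \eqref{eq_cover} all orbital graphs have growth exponent $1$. Thus the first condition implies the second, which clearly implies the third.

If $\omega$ is eventually periodic, then its image under any product of states and their inverses is eventually periodic and can be found effectively. Equality of such sequences is decidable, so $r\mapsto|B(\omega,r)|$ is computable. Rational approximations of $\log\log|B(\omega,r)|/\log r$ within $1/r$ then show that the third condition implies the first.
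\end{proof}

In particular, there are finite automata whose orbital graphs have transcendental, and even noncomputable, growth exponents.

\begin{cor}\label{cor_diam}
Let $\beta\geq1$ be a real number. There exists a level-transitive automaton group with $\Diam(\gr_n)=n^{\beta+o(1)}$ if and only if $\beta$ is limit computable.
\end{cor}
\begin{proof}
The condition is necessary because $n\mapsto\Diam(\gr_n)$ is computable. Conversely, consider the group constructed above for $\alpha=1/\beta$. The bound $\Diam(\gr_n)\leq n^{\beta+o(1)}$ follows from the last statement of Theorem~\ref{thm_main} if $\beta>1$, and from Theorem~\ref{thm_diam} if $\beta=1$. The opposite bound follows from \eqref{eq_cover}, since $\log|B(\omega,r)|\leq r^{\alpha+o(1)}$.
\end{proof}

\begin{cor}\label{cor_undecidable}
There is no algorithm which, given a finite automaton generating a self-replicating group, decides whether its orbital graphs have quasi-polynomial growth.
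\end{cor}
\begin{proof}
Given a Turing machine, put $\alpha_j=1/2$ if it halts within $j$ steps, and $\alpha_j=0$ otherwise. Define $f$ by \eqref{eq_f}. Since $\limsup f(m)/m\leq1/2$, one value of $k$ works for all machines. So the automaton of Theorem~\ref{thm_main} can be constructed effectively from the machine. Its orbital graphs have quasi-polynomial growth if the machine never halts, and they have growth exponent $1/2$ if it halts.
\end{proof}

\end{document}
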